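# Perverse sheaves on disconnected groups and character values

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $D$ be a connected component of a reductive group $G$ defined over $\mathbf F_q$. Lusztig [L4, Theorem 1.2] proved that the characteristic function of a generic character sheaf on $D$ is a scalar multiple of the character of a $G^F$-module. This result goes from character sheaves to characters. So do those for connected groups ([L1], [L6], [S], and recently [GRV]) and for the twisted general linear group [W].

Here we go in both directions and find the exact range of Lusztig's theorem (Theorem 1.4). We start from an arbitrary simple perverse sheaf $A$ on $D$, not assumed to be a character sheaf or even equivariant. For $D\ne G^0$, the conclusion of [L4] holds over all finite extensions of $\mathbf F_q$ exactly when $A$ is *toral* and *rational*. These two conditions concern only the local system defining $A$ and do not involve the Frobenius map. The number of irreducible characters needed stays bounded exactly when $A$ is a character sheaf; this is an arithmetic counterpart of the geometric characterizations in [Gi], [MV]. One irreducible character always suffices exactly when $A$ is a character sheaf alone in its family.

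There is no restriction on the characteristic or on the centre. For $D=G^0$ the first criterion is proved for virtual modules; we do not determine when these can be taken to be true modules.

## Contents

1. Statement of the Theorem.
2. Power maps.
3. Proof of Theorem 1.4(a).
4. Convolution; proof of Theorem 1.4(b).
5. Orthogonality; proof of Theorem 1.4(d).
6. Proof of Theorem 1.4(c).

## 1. Statement of the Theorem

**1.1.** We work over an algebraic closure $\mathbf k$ of $\mathbf F_q$, of characteristic $p$. As in [L4], $G$ is reductive, its component $D$ generates $G/G^0$, and $F$ is a Frobenius map preserving $D$. Put $n=|G/G^0|$. We identify $\bar{\mathbf Q}_l$ with $\mathbf C$. "Equivariant" refers to conjugation by $G^0$. A *constituent* of a complex is a simple subquotient of one of its perverse cohomology sheaves.

Let $G_m,G^0_m,D_m$ be the fixed point sets of $F^m$. For functions on $D_m$ put $\langle f,f'\rangle=\sum_gf(g)\overline{f'(g)}$, and write $f\sim f'$ if they differ by a nonzero factor. Let $\mathbf V_m$ be the space of $G^0_m$-invariant functions on $D_m$.

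For each $G_m$-stable irreducible character of $G_m^0$, choose an extension to $G_m$ and restrict it to $D_m$. By Clifford theory this gives an orthogonal basis $\mathbf B_m$ of $\mathbf V_m$. The nonzero restrictions to $D_m$ of irreducible characters of $G_m$ are exactly the $\zeta\rho$ with $\rho\in\mathbf B_m$, $\zeta^n=1$. Let $\nu(f)$ be the number of elements of $\mathbf B_m$ occurring in $f$, with $\nu(f)=\infty$ if $f\notin\mathbf V_m$.

If $A$ is a simple perverse sheaf on $D$, an isomorphism $F^*A\cong A$ defines characteristic functions $\chi_{A,m}:D_m\to\mathbf C$. Each is independent of the isomorphism up to a factor.

**1.2.** Let $X$ be the support of $A$. Let $X_0$ be the largest smooth open subset of $X$ on which $A[-\dim X]$ is a local system, and call this local system $\mathcal E$. We write $\approx$ for isomorphism of local systems on some dense open set.

We call $A$ **toral** if it is equivariant and there exist a torus $S\subset G^0$, an element $g_0\in D$ commuting with $S$, and $M\ge1$ such that
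$$\pi:G^0\times S\to D,\qquad\pi(h,s)=hs^Mg_0h^{-1},$$
maps onto a dense subset of $X$ and $\pi^*\mathcal E$ is constant.

The monodromy group $\Gamma$ of $\mathcal E$ is then finite, since $\pi$ is dominant. For $a$ prime to $|\Gamma|$, let $\mathcal E^{(a)}$ be the local system with monodromy character $\gamma\mapsto\operatorname{tr}(\gamma^a)$. For a positive integer $a\equiv1\pmod n$, let $[a]:D\to D$ be the map $g\mapsto g^a$.

We call a toral $A$ **rational** if there is $N\ge1$ such that, for every $a\equiv1\pmod n$ prime to $N$, the map $[a]$ sends $X$ dominantly to itself and
$$[a]^*\mathcal E\approx\mathcal E^{(a)}.$$
By 2.2 only finitely many $a$ have to be tested.

**1.3.** We recall character sheaves ([L3, VI, §28]). Let $B=TU$ be a Borel subgroup of $G^0$. Put $\tilde W=N_GT/T$ and $l(w)=\dim BwB-\dim B$, and let $W\subset\tilde W$ be the Weyl group. A *Kummer system* is a rank one local system on $T$ of finite order prime to $p$.

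The pairs $x=(w,\mathcal L)$, with $w\in\tilde W$ and $\mathcal L$ Kummer, form a groupoid under $(w,\mathcal L)(w',w^*\mathcal L)=(ww',\mathcal L)$. We put $l(x)=l(w)$ and call $x$ a *loop* if $w^*\mathcal L\cong\mathcal L$. Pull $\mathcal L$ back to $BwB$ by $ut\dot wu'\mapsto t$. Let $\Delta_x$ be the extension by zero of this local system and $I_x$ its unshifted intersection cohomology extension.

Let $\circ$ denote convolution along the proper map $G\times_BG\to G$, taken to be $0$ for pairs that are not composable. Let $\preceq$ be the preorder generated by the relations $z\preceq x$ and $z\preceq y$ whenever a shift of $I_z$ is a summand of $I_x\circ I_y$. Its equivalence classes are the two-sided cells.

A complex $K$ on $G$ which is equivariant for conjugation by $B$ defines a complex on $G^0\times_BG$. Let $ch(K)$ be its direct image under $(h,g)\mapsto hgh^{-1}$. The *character sheaves* are the constituents of the $ch(I_x)$ with $x$ a loop. The cone of $\Delta_x\to I_x$ is built from shifts of the $\Delta_y$ for shorter loops $y$ with the same $\mathcal L$. Hence one may equally use the $ch(\Delta_x)$.

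For a set $\mathfrak I$ of pairs, let $\hat G(\mathfrak I)$ be the set of constituents of the $ch(I_x)$ for loops $x\in\mathfrak I$. Let $\hat D(\mathfrak I)$ consist of those supported in $D$. For a cell $\mathbf c$ put
$$\hat D_{\mathbf c}=\hat D(\preceq\mathbf c)-\hat D(\prec\mathbf c).$$
This is the *family* of $\mathbf c$ (compare [L3, IX]). Every character sheaf on $D$ lies in a family. We call $A$ **solitary** if $\hat D_{\mathbf c}=\{A\}$ for some $\mathbf c$.

**Theorem 1.4.** *Let $A$ be any simple perverse sheaf on $D$ with $F^*A\cong A$. For $m\ge1$ consider the property*

$(P_m)$ *there exist a virtual $G_m$-module $V$ and $\lambda\in\mathbf C^*$ with $\chi_{A,m}(g)=\lambda\operatorname{tr}(g,V)$ for all $g\in D_m$.*

*(a) If $A$ is toral and rational, then $(P_m)$ holds for all $m$. Otherwise it holds for at most finitely many $m$. When $D\ne G^0$, the virtual module in $(P_m)$ can always be replaced by a true module.*

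*(b) If $A$ is a character sheaf, then $\nu(\chi_{A,m})$ is bounded by a constant depending only on $G$. Otherwise there is $c>0$ such that $\nu(\chi_{A,m})\ge cq^m$ for all large $m$.*

*(c) We have $\nu(\chi_{A,m})=1$ for all $m$ if and only if $A$ is a solitary character sheaf.*

*(d) If $A$ is a character sheaf, then $A$ is toral, and each single $(P_m)$, for example $(P_1)$, holds if and only if $A$ is rational.*

**1.5.** Generic character sheaves are solitary (4.4). So (c) contains [L4, Theorem 1.2]. It also shows that $V$ can be chosen there to be irreducible over $G^{0F}$, whatever the centre. Here are some further consequences and examples.

(i) If $g_0^n=1$, then for any torus $S$ commuting with $g_0$ the intersection cohomology complex of $X$ with constant coefficients is toral and rational. In general it is not a character sheaf.

(ii) If $G^0$ is adjoint and $D\neq G^0$, the genericity hypothesis [L4, 1.1(iii)] can be dropped: the conclusion holds for every $F$-stable simple summand of the complex considered there (3.5).

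(iii) Every toral sheaf, hence every character sheaf, becomes rational when $G$ is replaced by a suitable finite cover with the same $G^0$ and $D$ (2.2).

(iv) Rationality is not automatic. Let $G=SL_5\times\mathbf Z/2$ with $p\ne5$. Take a cuspidal character sheaf on $D\cong SL_5$ supported on $z$ times the unipotent variety, where $z\ne1$ is central. This support is not stable under $[a]$ for $a\equiv3\pmod{10}$.

(v) The growth rate in (b) is optimal. Let $G=GL_k$, $k\ge2$, and let $A$ be the intersection cohomology complex of $\{\det(g-1)=0\}$. The pairs consisting of $g$ and a line fixed pointwise by $g$ form a small resolution. So $\chi_{A,m}$ is proportional to the permutation character on nonzero vectors, which has exactly $q^m$ irreducible constituents.

**1.6.** We use the following general results.

(a) ([La], [De].) The isomorphism $F^*A\cong A$ can be scaled so that $A$ is pure of weight $0$ and all Frobenius traces on $\mathcal E$ lie in one number field. We always assume this.

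(b) (Gabber, see [Fu].) Suppose an automorphism of the field $\mathbf C$ carries the characteristic functions of a pure local system on $X_0$ to those of another, for all $m$. Then it does the same for their intersection cohomology extensions.

In particular, all values of all $\chi_{A,m}$ lie in one number field, and $\overline{\chi_{A,m}}$ is the characteristic function of the Verdier dual of $A$.

(c) ([SFFK, §§5–7].) A nonzero complex $K$ on an embedded quasi-projective variety has a complexity $c(K)\ge1$, subadditive in exact triangles. It has the following properties, with constants depending only on the varieties.

- The total dimension of $H_c^\bullet(K)$ is $O(c(K))$, and so is the sum of the complexities of the constituents of $K$.
- We have $c(K\otimes K')=O(c(K)c(K'))$.
- The functors $f^*$ and $f_!$ multiply the complexity by at most a polynomial in the degree of the equations of $f$.
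- Kummer systems on $T$ have bounded complexity.

(d) ([SFFK, §7].) Let $A,A'$ be $F^m$-stable simple perverse sheaves of weight $0$ on a fixed variety. Up to an error $O(c(A)c(A')q^{-m/2})$, the number $\langle\chi_{A,m},\chi_{A',m}\rangle$ equals $1$ if $A=A'$ and $0$ if $A\not\cong A'$. In particular, if $A,A'$ are $F$-stable and $\chi_{A,m}\sim\chi_{A',m}$ for infinitely many $m$, then $A\cong A'$.

## 2. Power maps

**2.1.** Let $\sigma$ be an automorphism of $\mathbf C$ fixing a primitive $n$-th root of unity $\zeta_n$. It raises the $|G_m|$-th roots of unity to some power $a\equiv1\pmod n$. For a function $f$ on $D_m$ put $\Psi_\sigma f=\sigma^{-1}\circ f\circ[a]$. This operator is semilinear and fixes every character. We show:

(a) *A function $f\in\mathbf V_m$ is proportional to a virtual character if and only if $\Psi_\sigma f\sim f$ for all $\sigma$. If $n>1$, the virtual character can be taken to be a character.*

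The restrictions of virtual characters form the $\mathbf Z[\zeta_n]$-span of $\mathbf B_m$. Write $f=\sum c_\rho\rho$; we may assume $f\ne0$. The condition says that the point $[c_\rho]$ of projective space is fixed by all $\sigma$, that is, defined over $\mathbf Q(\zeta_n)$. Clearing denominators gives the first assertion. The second follows from $-1=\zeta_n+\dots+\zeta_n^{n-1}$.

**2.2.** Let $A$ be toral, with notation as in 1.2. We show:

(a) *There is a multiple $N$ of $pn|\Gamma|$, with $g_0^N=1$, such that for $a\equiv1\pmod N$ the map $[a]$ sends $X$ dominantly to itself and $[a]^*\mathcal E\approx\mathcal E$.*

Choose a dense open $X'\subset X_0$ over which $\pi$ is faithfully flat. Put $Y=\pi^{-1}(X')$ and $R=Y\times_{X'}Y$. After trivializing $\pi^*\mathcal E$, the descent datum of $\mathcal E$ is a locally constant matrix-valued function $\gamma$ on $R$. Choose a $\mathbf k$-point on each irreducible component of $R$. The $S$-coordinates of these points have finite order. Take $N$ divisible by these orders, by the order of $g_0$, and by $pn|\Gamma|$.

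Let $a\equiv1\pmod N$ and $\phi(h,s)=(h,s^a)$. Then $\phi$ is surjective and $\pi\phi=[a]\pi$, which gives the first claim. Over $X''=X'\cap[a]^{-1}(X')$, the local system $\pi^*[a]^*\mathcal E=\phi^*\pi^*\mathcal E$ is trivialized, with descent datum $\gamma\circ(\phi\times\phi)$. The chosen points are fixed by $\phi\times\phi$. Hence they lie over $X''$, and the two descent data agree at them. Being locally constant, the data agree over $X''$ on every irreducible component. This proves (a).

Let $\mathcal U$ be the group of units of $\mathbf Z/N$ congruent to $1$ modulo $n$. Let $a,b>0$ represent inverse elements of $\mathcal U$. Let $X_a$ be the closure of $[b]X$, that is, of the union of the conjugates of $Sg_0^b$. Both $[a]:X_a\to X$ and $[b]:X\to X_a$ are dominant.

The local system $[a]^*\mathcal E$ is irreducible, because $[b]^*[a]^*\mathcal E\approx\mathcal E$. If $a'\equiv a\pmod N$, then
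$$[a']^*\mathcal E\approx[a']^*[ab]^*\mathcal E=[a]^*[a'b]^*\mathcal E\approx[a]^*\mathcal E.$$
Thus the simple perverse sheaf
$$A_a=IC\big(X_a,([a]^*\mathcal E)^{(b)}\big)[\dim X]$$
depends only on the class of $a$ in $\mathcal U$. It is $F$-stable if $A$ is. From the definitions:

(b) *$A$ is rational if and only if $A_a\cong A$ for all $a\in\mathcal U$.*

Replacing $G$ by $\{(g,j)\in G\times\mathbf Z/N;\ g\in D^j\}$ replaces $n$ by $N$. Together with (a), this proves 1.5(iii).

**Proposition 2.3.** *Let $A$ be toral and $F$-stable. If $\sigma$ raises the $N|G_m|$-th roots of unity to the power $a\equiv1\pmod n$, then $\Psi_\sigma\chi_{A,m}\sim\chi_{A_a,m}$.*

The point is that $[a]$ is étale at every element of $D_m$. So it controls the stalks of $A$ even at the singular points of $X$.

Choose $b>0$ with $ab\equiv1\pmod{N|G_m|}$, and let $g\in D_m$. After translation, the differential of $[a]$ at $g$ is $1+\operatorname{Ad}(g)+\dots+\operatorname{Ad}(g)^{a-1}$. This is invertible, since $a$ is prime to $p$ and to the order of $g$. Likewise $[b]$ is étale at $g^a$, and it sends $g^a$ to $g$. We obtain isomorphisms of complete local rings
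$$\alpha:\hat{\mathcal O}_{D,g^a}\to\hat{\mathcal O}_{D,g},\qquad\beta:\hat{\mathcal O}_{D,g}\to\hat{\mathcal O}_{D,g^a}.$$

Let $J$ be the ideal of $X$ at $g^a$ and $J'$ the ideal of $X_a$ at $g$. Then $\alpha J\subset J'$ and $\beta J'\subset J$. An automorphism of a noetherian ring which maps an ideal into itself maps it onto itself. Hence $\beta\alpha J=J\supset\beta J'$, and so $\alpha J=J'$.

Thus $D_m$ has an $F$-stable open neighbourhood on which $[a]$ is étale and $[a]^{-1}(X)$ coincides with $X_a$. On this neighbourhood, $[a]^*A$ is the intersection cohomology extension of $[a]^*\mathcal E$.

The local system $[a]^*\mathcal E$ is irreducible with finite geometric monodromy. By Schur's lemma we can rescale its Frobenius structure so that its arithmetic monodromy is finite. Applying $\sigma^{-1}$ to that finite representation gives a Frobenius structure on $([a]^*\mathcal E)^{(b)}$. The proposition now follows from 1.6(b).

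## 3. Proof of Theorem 1.4(a)

**3.1.** If $A$ is toral and rational, then $(P_m)$ holds for all $m$ by 2.1, 2.2(b) and 2.3. If $A$ is toral and $(P_m)$ holds for infinitely many $m$, then $\chi_{A_a,m}\sim\chi_{A,m}$ for these $m$ and all $a\in\mathcal U$. So $A$ is rational by 1.6(d). The assertion about true modules is part of 2.1(a).

In the rest of the proof we assume only that $(P_m)$ holds for infinitely many $m$. We must show that $A$ is toral.

The inverse images of $A$ on $G^0\times D$ under the action and under the projection are simple perverse sheaves up to shift. They have the same characteristic function for infinitely many $m$, so they are isomorphic by 1.6(d). Hence $A$ is equivariant.

By the finiteness of the stratification in [L3, I, §3], there are finitely many tori $Z_i\subset G^0$ and elements $g_i\in D$, with $g_i$ commuting with $Z_i$, such that every element of $D$ is $G^0$-conjugate into some $Z_ig_i$. Let $N_0$ be the product of $pn$ and the orders of the $g_i$.

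**3.2.** We show:

(a) *There is $a>1$ with $a\equiv1\pmod{N_0}$ such that $[a]$ sends $X$ dominantly to itself and $[a]^*\mathcal E\approx\mathcal E$.*

Let $\mathbf E$ be a Galois number field containing $\zeta_n$ and the values of all $\chi_{A,m}$. Put $e=[\mathbf E:\mathbf Q]\varphi(N_0)$, where $\varphi$ is Euler's function. Take a large $m$ satisfying $(P_m)$ and write $\chi=\chi_{A,m}$.

Since $\log(N_0|G_m|)=O(m)$, Chebyshev's estimate gives a prime $b=O(m)$ not dividing $N_0|G_m|$. Put $a=b^e$. Let $\sigma$ be the $e$-th power of an automorphism of $\mathbf C$ which raises the $|G_m|$-th roots of unity to the power $b$. Then $\sigma$ is trivial on $\mathbf E$. So 2.1 gives $\chi\circ[a]=\kappa\chi$ for a scalar $\kappa$. As $[a]$ permutes $D_m$, we have $|\kappa|=1$.

By 1.6(d), applied on $D$ and on $X_0$, the sum of $|\chi|^2$ over $D_m$ is $1+o(1)$, and the points outside $X_0$ contribute $o(1)$. Since $[a]$ preserves $|\chi|$, the points outside $X_1=X_0\cap[a]^{-1}(X_0)$ also contribute $o(1)$. Hence
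$$\Big|\sum_{g\in X_1\cap D_m}\chi(g^a)\overline{\chi(g)}\Big|=1+o(1).\tag{b}$$

Consider $H^\bullet_c(X_1,[a]^*\mathcal E\otimes\mathcal E^\vee)$. In a matrix embedding of $G$, the map $[a]$ has degree at most $a$. By 1.6(c), the total dimension of this cohomology is bounded by a polynomial in $a$, hence by a polynomial in $m$. If it vanished in degree $2\dim X$, the trace formula and Deligne's weight bounds would make the sum in (b) at most $m^{O(1)}q^{-m/2}$. This is impossible for large $m$.

So the cohomology in degree $2\dim X$ is nonzero. It follows that $X_1$ is open and dense in $X$, and that there is a nonzero map $[a]^*\mathcal E\to\mathcal E$ on $X_1$. This map is an isomorphism, since the ranks are equal and $\mathcal E$ is irreducible.

In particular $[a]X\subset X$. Finally, $X$ contains a point of $D_m$, and $[a]$ is étale on $D$ at that point, as in 2.3. So $[a]X$ is dense in $X$. This proves (a).

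**Lemma 3.3.** *Let $Z$ be a torus and let $a>1$ be prime to $p$.*

*(i) A closed irreducible subvariety $C\subset Z$ with $[a]C=C$ is a coset of a subtorus.*

*(ii) Let $\mathcal F$ be a semisimple local system on a dense open subset of $Z$ with $[a]^*\mathcal F\approx\mathcal F$. Then $[M]^*\mathcal F$ is constant for some $M\geq1$.*

Statements like (i) are familiar from work on the Manin–Mumford conjecture, see [Hi].

To prove (i), divide by the stabilizer of $C$. We may then assume that the stabilizer is trivial, and we must show that $C$ is a point. For $t\ne1$ with $t^a=1$ we have $C\cap tC\ne C$. So $[a]:C\to C$ is generically injective. It is also unramified, hence birational. Thus $[a]^*$ is an automorphism of the field $\mathbf k(C)$.

For a character $\xi$ of $Z$ we have $[a]^*\xi=\xi^a$. It follows that $\xi|_C$ is an $a^j$-th power in $\mathbf k(C)$ for every $j$. Its divisor on a normal projective model therefore vanishes, and $\xi|_C$ is constant. Hence $C$ is a point.

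In (ii), $[a]^*$ permutes the isomorphism classes of irreducible summands of $\mathcal F$. Replacing $a$ by a power, we may assume that $\mathcal F$ is irreducible. Since $\mathcal F\approx[a^j]^*\mathcal F$ for all $j$, it is invariant under translation by the dense subgroup $Z_\infty$ of elements killed by a power of $a$. The largest open set to which $\mathcal F$ extends as a local system is $Z_\infty$-stable, hence equal to $Z$.

Let $\mu,p_1,p_2:Z\times Z\to Z$ be the product and the projections. Put $\mathcal M=p_{1*}\mathcal Hom(p_2^*\mathcal F,\mu^*\mathcal F)$. On a dense open set $Z'$, the sheaf $\mathcal M$ is a local system whose formation commutes with base change. Looking at a point of $Z'\cap Z_\infty$, we see that $\mathcal M$ has rank one and that $\mathcal M\boxtimes\mathcal F\to\mu^*\mathcal F$ is an isomorphism on $Z'\times Z$.

Restriction to $Z'\times\{1\}$ shows that $\mathcal F$ is generically a sum of copies of $\mathcal M$. Hence $\mathcal F\approx\mathcal M$ and $\mu^*\mathcal F\cong\mathcal F\boxtimes\mathcal F$. Now $\mathcal F\cong[a]^*\mathcal F\cong\mathcal F^{\otimes a}$, so $[a-1]^*\mathcal F\cong\mathcal F^{\otimes(a-1)}$ is constant. The lemma is proved.

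**3.4.** Take $a$ as in 3.2. Since $g_i^a=g_i$, the map $[a]$ acts on $Z_ig_i\cong Z_i$ as the $a$-th power map.

For some $i$, the variety $X\cap Z_ig_i$ has an irreducible component whose conjugates are dense in $X$. Because $[a]$ is dominant on $X$, it maps each such component into another such component. After replacing $a$ by a power, one of them, say $C$, satisfies $[a]C\subset C$. Then $[a]C=C$, since $[a]$ is finite on $Z_ig_i$.

By 3.3(i), $C=Szg_i$ for a subtorus $S\subset Z_i$ and some $z\in Z_i$. We have $z^{a-1}\in S$. Since $S$ is divisible, we may choose $z$ with $z^{a-1}=1$. Put $g_0=zg_i$, so that $g_0^a=g_0$.

The set $X_0\cap[a]^{-1}(X_0)$ is smooth, $G^0$-stable, and open dense in $X$. So it meets $Sg_0$, and the isomorphism $[a]^*\mathcal E\approx\mathcal E$ extends over it. Let $\mathcal F$ be the inverse image of $\mathcal E$ under $s\mapsto sg_0$. Then $[a]^*\mathcal F\approx\mathcal F$.

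By equivariance, $\mathbf C\boxtimes\mathcal F$ is the inverse image of $\mathcal E$ under the dominant map $(h,s)\mapsto hsg_0h^{-1}$. An irreducible representation restricts semisimply to a subgroup of finite index, so $\mathcal F$ is semisimple. By 3.3(ii), $A$ is toral. This proves Theorem 1.4(a).

**3.5.** We justify 1.5(ii). Let $G^0$ be adjoint and let $d\in D$ fix a pinning adapted to $B,T$. Then $d^n=1$, and each element of $W^d$ has a representative commuting with $d$. Let $T'$ be the torus of $d$-coinvariants of $T$. Since $d$ permutes a basis of the character group of $T$, any $d$-stable Kummer system $\mathcal L$ comes from $T'$. It corresponds to a character $\theta$ of the $M$-torsion subgroup $T'[M]$, for some $M$ prime to $p$.

Over a dense open set, $G^0\times_TTd\to D$ is a Galois covering with group $W^d$ ([L3, I, §3]). The map $(h,td)\mapsto t\in T'$ has irreducible fibres and commutes with $W^d$ and with the maps $[a]$. Pulling back the $M$-th power map of $T'$ gives a connected Galois covering with group $T'[M]\rtimes W^d$. The map $[a]$ lifts to it, compatibly with $(t,w)\mapsto(t^a,w)$.

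The constituents of $ch(\Delta_{(d,\mathcal L)})$ correspond to the representations $\operatorname{Ind}(\theta\otimes E)$, where $E$ is an irreducible representation of the stabilizer of $\theta$ in $W^d$. As $G^0$ has connected centre, this stabilizer is a Weyl group, so $E$ has rational character. Hence both $[a]^*\mathcal E$ and $\mathcal E^{(a)}$ correspond to $\operatorname{Ind}(\theta^a\otimes E)$. All these constituents are therefore rational.

## 4. Convolution; proof of Theorem 1.4(b)

Let $*$ denote convolution with compact supports along the product map $G\times G\to G$, and also convolution of functions. The use of convolution for character sheaves goes back to [Gi]; see also [L3, VII].

**Lemma 4.1.** *Let $\mathfrak I$ be a set of pairs which is closed downwards for $\preceq$. If $A\in\hat G(\mathfrak I)$ and $K$ is any object of the equivariant derived category of $G$, then all constituents of $A*K$ lie in $\hat G(\mathfrak I)$.*

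By the decomposition theorem, a shift of $A$ is a summand of $ch(I_x)$ for some loop $x=(w,\mathcal L)\in\mathfrak I$. Since $K$ is equivariant, $ch(I_x)*K\cong ch(I_x*K)$.

Put $x_0=(1,\mathcal L)$. The complexes $I_x*K$ and $I_{x_0}*K$ are equivariant for conjugation by $B$, and they transform by $\mathcal L$ under left translation by $B$. Their constituents inherit both properties. So these constituents are shifts of complexes $I_z$ with $z$ a loop at $\mathcal L$.

It remains to see that $z\preceq x$ for the constituents of $I_x*K$. We have $I_x*I_{x_0}\cong I_x\otimes H_c^\bullet(B)$. Hence a shift of $I_x*K$ is a summand of $I_x*(I_{x_0}*K)$. The latter is built from shifts of complexes $I_x*I_y$. Each of these is built from shifts of $I_x\circ I_y$, because $G\times G\to G\times_BG$ is a principal bundle under the connected group $B$. The lemma follows.

**4.2.** Let $\mathbf S_m(\mathfrak I)\subset\mathbf V_m$ be the span of the characteristic functions of the $F^m$-stable members of $\hat D(\mathfrak I)$. We show:

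(a) *If $\mathfrak I$ is closed downwards, then $\mathbf S_m(\mathfrak I)$ is spanned by a subset of $\mathbf B_m$.*

For $g\in G_m$, let $K_g$ be the direct image with compact supports of $\mathbf C$ under $G^0\to G$, $h\mapsto hgh^{-1}$. Its characteristic function is a nonzero multiple of the indicator function of the $G_m^0$-class of $g$.

The characteristic function of a complex is a linear combination of those of its $F^m$-stable constituents. So 4.1, with $K=K_g$, shows that $\mathbf S_m(\mathfrak I)$ is stable under convolution with all class functions on $G^0_m$. Among these operators are the projections onto the lines $\mathbf C\rho$, $\rho\in\mathbf B_m$, given by central idempotents. This proves (a).

(b) *The characteristic functions of the $F^m$-stable character sheaves on $D$ span $\mathbf V_m$.*

For $G^0$ this is [L2, V, 25.2], valid in all characteristics by [L5]. So the delta function at $1$ is a linear combination of characteristic functions of character sheaves on $G^0$. Convolve this identity with the function of $K_g$ for $g\in D_m$, and apply 4.1. This proves (b).

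**4.3.** For a $\tilde W$-orbit $\mathfrak o$ of Kummer systems, the set $\mathfrak I_{\mathfrak o}=\tilde W\times\mathfrak o$ is closed downwards and has at most $|\tilde W|^2$ elements.

Over each Bruhat cell of $G^0/B$, the local system defining $ch(\Delta_{(w,\mathcal L)})$ is the inverse image of $\mathcal L$ under a morphism independent of $\mathcal L$. By 1.6(c), the cardinality of $\hat D(\mathfrak I_{\mathfrak o})$ and the complexities of its members are bounded in terms of $G$ alone. Together with 4.2(a), this proves the first assertion of 1.4(b).

Now suppose that $A$ is not a character sheaf. Let $\rho\in\mathbf B_m$, and let $\rho'$ be the corresponding unit vector. By 4.2(a) and (b), $\rho'$ lies in some $\mathbf S_m(\mathfrak I_{\mathfrak o})$. By 1.6(d), the Gram matrix of the characteristic functions spanning this space tends to the identity as $m\to\infty$, uniformly in $\mathfrak o$. So for large $m$, $\rho'$ is a combination of boundedly many of these functions with bounded coefficients. Applying 1.6(d) again gives
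$$|\langle\chi_{A,m},\rho'\rangle|=O(c(A)q^{-m/2}),$$
uniformly in $\rho$. Since $\langle\chi_{A,m},\chi_{A,m}\rangle\to1$, we obtain $\nu(\chi_{A,m})\ge cq^m$. This proves Theorem 1.4(b).

**4.4.** Let $x,y$ be composable in both orders, with $\Delta_x$ supported in $G^0$. Then
$$ch(\Delta_x\circ\Delta_y)\cong ch(\Delta_y\circ\Delta_x).\tag{a}$$
This follows from the substitution $h'=hg_1$, which turns $hg_1g_2h^{-1}$ into $h'g_2g_1h'^{-1}$. We show:

(b) *A generic character sheaf is solitary.*

Let $A$ be generic. Thus $A$ is a shift of $ch(\Delta_{(d,\mathcal L)})$, where $l(d)=0$ and $d$ has no nontrivial fixed point on the stabilizer $\Omega$ of $\mathcal L$ in $W$. Let $\mathfrak o$ be the orbit of $\mathcal L$.

By [L4, 1.5], no coroot pulls a member of $\mathfrak o$ back to a constant sheaf. The rank one computation in [L4, 1.4] then shows that $\Delta_x\circ\Delta_y$ is a shift of $\Delta_{xy}$ for all composable $x,y\in\mathfrak I_{\mathfrak o}$.

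The map $\omega\mapsto\omega d\omega^{-1}d^{-1}$ is injective on $\Omega$, hence bijective. So every loop of $\mathfrak I_{\mathfrak o}$ lying over $D$ is conjugate to $(d,\mathcal L)$ by a pair lying over $G^0$. By (a), $\hat D(\mathfrak I_{\mathfrak o})=\{A\}$. This proves (b).

Note that this equality and 4.2(a) already give [L4, Theorem 1.2], without Deligne–Lusztig varieties.

## 5. Orthogonality; proof of Theorem 1.4(d)

We need the exact orthogonality relations for character sheaves on $D$. In [L3] they depend on a cleanness hypothesis, which is established for connected groups in [L5]. We verify that hypothesis on $D$ in 5.2 and 5.3.

**5.1.** We recall some results of [L3]. A *cuspidal datum* $(L,\Sigma,\mathcal F)$ consists of a Levi subgroup $L$ of a parabolic $P$ of $G^0$, an isolated stratum $\Sigma$ of $N_GL$ contained in $D\cap N_GP$, and an irreducible cuspidal local system $\mathcal F$ on $\Sigma$.

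Let $Z$ be the connected centralizer of $\Sigma$ in the centre of $L$. For a suitable $M$, the local system $\mathcal F$ is equivariant for the transitive action $(z,h):g\mapsto hz^Mgh^{-1}$ of $Z\times L$ on $\Sigma$.

The datum defines, by parabolic induction, a semisimple perverse sheaf $K(L,\Sigma,\mathcal F)$. It is the intersection cohomology extension of the direct image of $\mathcal F$ under a Galois covering $G^0\times_L\Sigma^*\to Y$, with $\Sigma^*$ open dense in $\Sigma$ ([L3, I, §§3, 5]). Its simple summands are called *admissible*. We use the following facts.

(a) Character sheaves are admissible ([L3, VI, §30]). Cuspidal character sheaves are strongly cuspidal, that is, killed by all proper parabolic restrictions ([L3, VI, 31.15]).

(b) The characteristic functions of the $F$-stable admissible sheaves form a basis of $\mathbf V_1$. Those of the $K(L,\Sigma,\mathcal F)$, for $F$-stable data, span $\mathbf V_1$ ([L3, IV, §21]).

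Comparing (a) and (b) with 4.2(b), for all powers of $F$, shows that every admissible sheaf is a character sheaf.

**Lemma 5.2.** *Assume that the centre of $G$ is finite. Let $A$ be a cuspidal character sheaf on $D$, and let $A'\not\cong A$ be a simple equivariant perverse sheaf on $D$. Then $\operatorname{Hom}^\bullet(A,A')=0$ in the equivariant derived category.*

Choose a loop $x=(w,\mathcal L)$ of least length $l(A)$ such that $A$ is a constituent of $ch(\Delta_x)$. Then $A$ is also a constituent of $ch(I_x)$. We argue by induction on $l(A)$. By 5.1(a) and adjunction,

(a) $\operatorname{Hom}^\bullet(A,K)=0$ *whenever $K$ is induced from a proper parabolic.*

We first normalize $w$. By [GKP] and [He, §7], $w$ can be brought to an element of minimal length in its $W$-conjugacy class by steps $w\mapsto sws$, with $s$ simple, which do not increase the length. Moreover, if the class is not elliptic, its elements of minimal length normalize a proper standard parabolic.

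By 4.4(a), a step preserving the length does not change $ch(\Delta_x)$. For a step lowering the length, 4.4(a) identifies $ch(\Delta_x)$ with $ch$ of a convolution of type $(sws,s,s)$. That convolution is supported on shorter cells, contrary to the choice of $x$. So we may assume that $w$ has minimal length in its class. The class is elliptic, since otherwise $ch(I_x)$ would be properly induced, contrary to (a).

Next, we have $\operatorname{Hom}^\bullet(A,ch(\Delta_y))=0$ for every shorter loop $y$. Indeed, the noncuspidal constituents of $ch(\Delta_y)$ are covered by (a) and 5.1(a). The cuspidal ones are covered by the induction hypothesis and Verdier duality, which preserves cuspidality and $l(\cdot)$. Hence
$$\operatorname{Hom}^\bullet(A,ch(\Delta_x))\cong\operatorname{Hom}^\bullet(A,ch(I_x)).$$
Put $r=\dim G+l(w)$. By the decomposition and relative hard Lefschetz theorems, $A[j]$ is a summand of $ch(I_x)[r]$ for some $j\ge0$. By the last display, it is then a summand of $ch(\Delta_x)[r]$.

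By [HL, Theorem 3.6(ii)], there is an affine space $\Xi\subset U\dot wU$ of dimension $l(w)$ such that conjugation $U\times\Xi\to U\dot wU$ is an isomorphism. Since $w$ is elliptic and $G$ has finite centre, $t\mapsto t\,w(t)^{-1}$ is an isogeny of $T$. So $G^0\times\Xi\to G^0\times_BBwB$ is finite, flat and surjective, and it trivializes our local system. Therefore $ch(\Delta_x)$ is a summand of $f_!\mathbf C$, where $f:G^0\times\Xi\to D$ is conjugation.

Let $i:\Xi\to D$ be the inclusion and $\delta=\dim G-l(w)$ its codimension. By adjunction,
$$\operatorname{Hom}(f_!\mathbf C[r],A'[k])=H^{k+\delta}(\Xi,i^!A').$$
Since $\Xi$ is locally defined by $\delta$ equations, $i^!A'$ lies in perverse degrees $\le\delta$. By Artin's vanishing theorem, the right side is $0$ for $k>0$. As $j\ge0$, we get $\operatorname{Hom}(A,A'[k])=0$ for $k>0$. For $k\le0$ this holds because $A$ and $A'$ are distinct simple perverse sheaves. The lemma is proved.

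**5.3.** We show:

(a) *Every cuspidal character sheaf $A$ on $D$ is clean, that is, zero outside its stratum $\Sigma$.*

Assume first that $G$ has finite centre. Let $i$ be the inclusion of $\bar\Sigma-\Sigma$. By 5.2,
$$\operatorname{Hom}(i^*A,i^*A)=\operatorname{Hom}(A,i_*i^*A)=0,$$
so $i^*A=0$.

In general, let $Z$ be the connected centre of $G$, and let $D'\subset D$ be any coset of $[G,G^0]$. Then $D'$ is a component of the reductive group it generates, and that group has finite centre. The product map $Z\times D'\to D$ is a translate of an isogeny, and it pulls $A$ back to the external product of a Kummer system with $A|_{D'}$.

Hence $A|_{D'}[-\dim Z]$ is a direct sum of intersection cohomology complexes attached to the classes in $\Sigma\cap D'$. These are strongly cuspidal, so by 5.1 they are cuspidal character sheaves. They are clean by the first case. As $D'$ is arbitrary, (a) follows.

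**5.4.** We show:

(a) *The characteristic functions of distinct $F^m$-stable character sheaves on $D$ are orthogonal.*

We may take $m=1$. Let $K=K(L,\Sigma,\mathcal F)$ and $K'=K(L',\Sigma',\mathcal F')$ come from $F$-stable data, and normalize them to have weight $0$. By 5.1 and 5.3, both data are strongly cuspidal and clean. So [L3, V, Lemma 24.4] applies. With $\mathcal F,\mathcal F'$ of weight $0$ and the conjugate functions interpreted by 1.6(b), it gives
$$\langle\chi_K,\chi_{K'}\rangle=\frac{|G^0_1|\,q^{-\dim Y}}{|L^F||L'^F|}\sum_h\sum_{y\in\Sigma^F}\chi_{\mathcal F}(y)\overline{\chi_{\mathcal F'}(h^{-1}yh)}.$$
Here $h$ runs over the elements of $G^0_1$ with $h^{-1}Lh=L'$ and $h^{-1}\Sigma h=\Sigma'$.

By [L3, V, 23.5], the inner sum is $|\Sigma^F|$ times the trace of Frobenius on $H_h=\operatorname{Hom}(\operatorname{Ad}(h^{-1})^*\mathcal F',\mathcal F)$. As recalled in that reference, $\Sigma$ is homogeneous under $Z\times L/Z$, and the identity components of the stabilizers are unipotent. So $|\Sigma^F|=|L^F|q^{\dim\Sigma-\dim L}$.

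The description of $K,K'$ by Galois coverings gives $\operatorname{Hom}(K',K)=\bigoplus H_h$. The sum is over all cosets $Lh\subset G^0$ carrying $(L',\Sigma')$ to $(L,\Sigma)$. Since $\dim Y=\dim G-\dim L+\dim\Sigma$, we obtain
$$\langle\chi_K,\chi_{K'}\rangle=|G^0_1|\,q^{-\dim G}\operatorname{tr}(F,\operatorname{Hom}(K',K)).$$
The last trace is the value at $(\chi_K,\chi_{K'})$ of the hermitian form for which the $\chi_{A,1}$ are orthonormal. The $\chi_K$ span $\mathbf V_1$, so the two forms are proportional. This proves (a).

**5.5.** We prove Theorem 1.4(d). Let $A$ be a summand of $K(L,\Sigma,\mathcal F)$. In 1.2 take $S=Z$ and $g_0\in\Sigma$. The map $\pi$ lifts generically to the Galois covering in 5.1. On that covering, $\mathcal E$ becomes a summand of a sum of conjugates of $\mathcal F$. Each of these becomes constant under $\pi$ for suitable $M$. So $A$ is toral.

Let $a\in\mathcal U$. The operators $\Psi_\sigma$ preserve $\nu$. By 2.3, $\nu(\chi_{A_a,m})=\nu(\chi_{A,m})$ for all $m$. By 1.4(b), $A_a$ is a character sheaf.

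If $(P_m)$ holds for one $m$, then $\chi_{A_a,m}\sim\chi_{A,m}$ by 2.1 and 2.3. Hence $A_a\cong A$ by 5.1(b), and $A$ is rational. The converse is part of 1.4(a).

## 6. Proof of Theorem 1.4(c)

**6.1.** Suppose that $\hat D_{\mathbf c}=\{A\}$. By 5.4, $\mathbf C\chi_{A,m}$ is the orthogonal complement of $\mathbf S_m(\prec\mathbf c)$ in $\mathbf S_m(\preceq\mathbf c)$. By 4.2(a), both spaces are spanned by subsets of the orthogonal basis $\mathbf B_m$. Hence $\nu(\chi_{A,m})=1$.

Conversely, suppose that $\nu(\chi_{A,m})=1$ for all $m$. By 1.4(b), $A$ is a character sheaf, say $A\in\hat D_{\mathbf c}$. We shall prove:

(a) *After replacing $F$ by a power, some $\rho\in\mathbf B_1$ has the form $\sum_{A'\in\hat D_{\mathbf c}}u_{A'}\chi_{A',1}$ with every $u_{A'}\ne0$.*

Granting this, $\chi_{A,1}$ is not orthogonal to $\rho$, by 5.4. So $\chi_{A,1}\sim\rho$, which forces $\hat D_{\mathbf c}=\{A\}$.

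**6.2.** Let $\mathbf c\subset\mathfrak I_{\mathfrak o}$. Replace $F$ by a power such that $B$ is stable, $T$ is split, and all $I_x$ ($x\in\mathfrak I_{\mathfrak o}$) and all members of $\hat D(\mathfrak I_{\mathfrak o})$ are stable. Give the $I_x$ Frobenius structures which have finite order on the stalks over their open cells. Let $c_x$ be their characteristic functions.

The $c_x$ form a basis of $\mathcal H=\epsilon\,\mathbf C[G_1]\,\epsilon$, where $\epsilon$ is the sum of the idempotents of the characters of $B^F$ defined by $\mathfrak o$. This is the Kazhdan–Lusztig basis. We use the parity and purity results of [L1, Chapter 1] (see also [LY, §3]), carried from $G^0$ to $G$ by translation by elements normalizing $B$ and $T$. After passing to a further power of $F$ to remove roots of unity, they give
$$c_x*c_y=|B^F|\sum_zh_{x,y,z}(q)\,c_z,\qquad\overline{c_x(g^{-1})}=c_{x^{-1}}(g).\tag{a}$$
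Here $h_{x,y,z}$ is a polynomial with coefficients in $\mathbf N$, nonzero exactly when a shift of $I_z$ occurs in $I_x\circ I_y$. The same polynomials serve for all powers of $F$.

For $f\in\mathcal H$, define $ch(f)\in\mathbf V_1$ by
$$ch(f)(g)=|B^F|^{-1}\sum_{h\in G^0_1}f(h^{-1}gh).$$
If $x$ is a loop over $D$, then $ch(c_x)$ is the characteristic function of $ch(I_x)$. For all other $x$ it is $0$.

For a loop $x$ over $D$, let $V^i_{A',x}$ be the multiplicity space of $A'$ in the $i$-th perverse cohomology sheaf of $ch(I_x)$. It is pure of weight $i$, and
$$ch(c_x)=\sum_{A'}\tau_{A',x}\,\chi_{A',1},\qquad\tau_{A',x}=\sum_i(-1)^i\operatorname{tr}(F,V^i_{A',x}).$$
Following the parity argument of [L2, III, §13], we show:

(b) *If $A'$ occurs in $ch(I_x)$, then $\tau_{A',x}\ne0$, and the argument of this complex number depends only on $A'$.*

Let $x,y$ be loops over $D$. Expanding the definitions shows that $\langle ch(c_x),ch(c_y)\rangle$ is $|G^0_1||B^F|^{-2}$ times the trace of $f\mapsto c_x*f*c_{y^{-1}}$ on $\epsilon\,\mathbf C[G^0_1]\,\epsilon$. By (a) and the last formula of 5.4, the sum $\sum_{A'}\tau_{A',x}\overline{\tau_{A',y}}$, computed for $F^m$, is a polynomial in $q^m$.

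The same sum equals $\sum(-1)^{i+j}(\alpha\bar\beta)^m$, where $\alpha$ and $\beta$ run over the Frobenius eigenvalues on $V^i_{A',x}$ and $V^j_{A',y}$. The number $|\alpha\bar\beta|=q^{(i+j)/2}$ determines the sign, so no terms cancel. Hence every $\alpha\bar\beta$ is an integral power of $q$, and $i+j$ is even. So for fixed $A'$, all the numbers $(-1)^i\alpha$ have the same argument. This proves (b).

**6.3.** We now use a Perron–Frobenius argument, of the kind used in [KM] to define special modules. Put $C=\sum_{x\in\mathfrak I_{\mathfrak o}}c_x$. Consider the operator $f\mapsto C*f*C$ on the bimodule $\mathcal H_{\preceq\mathbf c}/\mathcal H_{\prec\mathbf c}$, which has basis $(c_x)_{x\in\mathbf c}$.

By 6.2(a), its matrix is nonnegative. It is irreducible by the definition of a cell, because $C$ contains a positive multiple of the unit $\epsilon$. So it has a simple eigenvalue with an eigenvector $v=\sum_{x\in\mathbf c}v_xc_x$ in which every $v_x>0$.

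The idempotent of a $G_1$-stable irreducible character of $G^0_1$ is central in $\mathbf C[G_1]$. It commutes with our operator, so it preserves the line $\mathbf Cv$. It also commutes with $ch$.

Let $f$ be the component of $ch(v)\in\mathbf S_1(\preceq\mathbf c)$ orthogonal to $\mathbf S_1(\prec\mathbf c)$. By 4.2(a), each of these idempotents maps $f$ to a multiple of $f$. So $f$ is a multiple of a single element of $\mathbf B_1$. On the other hand, 5.4 gives
$$f=\sum_{A'\in\hat D_{\mathbf c}}\Big(\sum_xv_x\tau_{A',x}\Big)\chi_{A',1},$$
where $x$ runs over the loops of $\mathbf c$ over $D$. Each $A'\in\hat D_{\mathbf c}$ occurs in $ch(I_x)$ for some such $x$. By 6.2(b), every coefficient is nonzero. This proves 6.1(a) and completes the proof of Theorem 1.4.
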